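\documentclass[11pt,a4paper]{article}
\usepackage{indentfirst}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title{Global existence and scattering for quasilinear Klein-Gordon and wave equations with slowly decaying random data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study systems of quasilinear Klein-Gordon or wave equations on $\R^d$, $d\geq 3$, whose nonlinearity vanishes to order $p\geq 3$. The initial data are small Gaussian fields which oscillate at unit frequency and decay like $|x|^{-\alpha}$. We obtain global existence and scattering for $\alpha>\frac1{p-1}$, whereas finite energy requires $\alpha>\frac d2$. For odd $p$ the exponent is sharp: if $\alpha<\frac1{p-1}$, there are systems which blow up almost surely. The proof lets Klainerman's vector fields act on the white noise as well as on space-time.
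\end{abstract}

\section{Introduction}
Let $d\geq 3$ and $m\in\{0,1\}$. We are concerned with the Cauchy problem for an $\R^\nu$-valued function $u$,
\begin{equation}\label{eq}
\left\{
\begin{array}{l}
Pu:=u_{tt}-\Delta u+m^2u=\N(u),\quad (t,x)\in[0,\infty)\times\R^d;\\
(u,u_t)\big|_{t=0}=\varepsilon(f_0,f_1).
\end{array}
\right.
\end{equation}
Here $Du:=(mu,u_t,\nabla u)$, $\partial_0:=\partial_t$, and
$$\N(u)=\sum_{j=1}^d\sum_{a=0}^dB^{ja}(Du)\partial_j\partial_au+H(Du).$$
The matrices $B^{ja}$ and the vector $H$ are smooth. For some integer $p\geq3$, we assume
\begin{equation}\label{order}
(B^{j0})^T=B^{j0},\quad (B^{jk})^T=B^{kj},\quad B(w)=O(|w|^{p-1}),\quad H(w)=O(|w|^p)
\end{equation}
near $w=0$. Examples are the Klein-Gordon equation with $\N=\pm u^p$, the sine-Gordon equation, and the equation of timelike minimal surfaces ($m=0$, $p=3$).

For localized data, the following result is classical.

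\begin{thm}[Klainerman \cite{Kw,Kkg}, Shatah \cite{Sh}; see also \cite{Hor}]\label{classical}
If $f_0,f_1\in C_0^\infty$ and $\varepsilon$ is small enough, then (\ref{eq}) has a global smooth solution.
\end{thm}

\begin{rem}
We ask how much decay of the data is needed. Deterministic results for slowly decaying data, starting with Asakura \cite{As}, typically assume that the derivatives decay faster than the data. Without such an assumption, already the linear wave can focus. For $m=0$, $d=3$, an incoming spherical pulse with unit width, radius $R$ and height $R^{-\alpha}$ reaches the height $R^{1-\alpha}$ at the origin.
\end{rem}

Focusing is unlikely if the phases of the data are random. Since the works of Bourgain \cite{Bo} and Burq-Tzvetkov \cite{BT}, randomness has mainly been used to lower the regularity of the data. For almost sure scattering of semilinear waves, see Dodson-L\"uhrmann-Mendelson \cite{DLM} and Bringmann \cite{Br}. Randomization in physical space was introduced by Murphy \cite{Mu} to improve the decay in time; see also \cite{NY,Br,SW}. In these scattering results the data belong to an $L^2$-based Sobolev space. For Schr\"odinger equations, deterministic data which decay too slowly to be square integrable were studied by Dodson-Soffer-Spencer \cite{DSS} (global existence on the line) and Schippa \cite{Sc} (local well-posedness). We do not know of an earlier global result for the class (\ref{eq}) with the data described next.

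\subsection{The randomization}
Let $\zeta=(\zeta_1,\dots,\zeta_\nu)$ be independent complex white noises on $\R^d$. Thus $\zeta$ is a centered Gaussian element of $\mathcal S'$, and
$$\E\,\zeta_i(x)\overline{\zeta_j(y)}=\delta_{ij}\delta(x-y),\qquad \E\,\zeta_i(x)\zeta_j(y)=0.$$
Let $\kappa(z,y)$ be a smooth complex $\nu\times\nu$ matrix such that, for all multi-indices,
\begin{equation}\label{symbol}
|z^\mu\partial_z^\beta\partial_y^\gamma\kappa(z,y)|\leq C_{\mu\beta\gamma}\langle y\rangle^{-\alpha-|\gamma|}.
\end{equation}
Denote $\Lambda=(m^2-\Delta)^{1/2}$. Define
\begin{equation}\label{data}
f^\omega(x)=\int_{\R^d}\kappa(x-y,y)\,\zeta(dy),\qquad (f_0,f_1)=(\mathrm{Re}\,f^\omega,-\mathrm{Im}\,\Lambda f^\omega),
\end{equation}
where $\Lambda$ acts on the variable $x$ of the kernel. The free wave with these data is $F=\mathrm{Re}\,e^{it\Lambda}f^\omega$.

\begin{rem}
The model case is $\kappa=\langle y\rangle^{-\alpha}\phi(z)$, $0\neq\phi\in\mathcal S$. Then $f^\omega$ and all its derivatives have variance $\sim\langle x\rangle^{-2\alpha}$. If $\alpha\leq\frac d2$, almost surely the energy is infinite and $f^\omega$ lies in no space $H^k$, $k\in\R$.
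\end{rem}

\subsection{Main results}
For a solution $u$ and $T\geq0$, let $u^T$ be the solution of $Pu^T=0$ which has the same Cauchy data as $u$ at time $T$.

\begin{thm}\label{main}
Let $d\geq3$, $p\geq3$, $\alpha>\frac1{p-1}$, and assume (\ref{order}), (\ref{symbol}), (\ref{data}). There is a random variable $\varepsilon_0>0$, with $\E\,\varepsilon_0^{-q}<\infty$ for all $q<\infty$, such that the following holds almost surely. For $0<\varepsilon\leq\varepsilon_0$, the problem (\ref{eq}) has a unique global smooth solution, and
$$\|Du\|_{L^\infty_{t,x}}+\|Du\|_{L^{p-1}_tL^\infty_x}\lesssim\varepsilon/\varepsilon_0.$$
The solution scatters: $Du^T(0)$ converges in $L^\infty(\R^d)$ as $T\to\infty$.
\end{thm}

In particular, for cubic equations any decay faster than $|x|^{-1/2}$ is enough, in every dimension $d\geq3$. This exponent cannot be lowered.

\begin{thm}\label{blow}
Let $d\geq3$, $m\in\{0,1\}$, let $p\geq3$ be odd, and let $0<\alpha<\frac1{p-1}$. There are a system of two equations satisfying (\ref{order}) and a kernel satisfying (\ref{symbol}) such that, almost surely, (\ref{eq}) has no global smooth solution for any $\varepsilon>0$.
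\end{thm}

\begin{rem}
We do not treat large data, quadratic nonlinearities, or the endpoint $\alpha=\frac1{p-1}$. Theorem \ref{blow} shows sharpness for the class (\ref{order}); a particular equation may behave better.
\end{rem}

The usual approach \cite{Bo,DD} is to write $u=\varepsilon F+v$ with $v$ of finite energy. Since $F$ has size about $(t+|x|)^{-\alpha}$, the source $F^p$ lies in $L^1_tL^2_x$ only for $\alpha>\frac{d+2}{2p}$. As in \cite{BOP,DSS}, we therefore subtract a sum $U$ of many Picard iterates. There are two tasks.
\begin{itemize}
\item Show that there is a global solution near $U$, provided $DU$ is small in $L^{p-1}_tL^\infty_x$ and the error is small in $L^1_tH^k_x$.
\item Show that every Picard iterate lies in $L^{p-1}_tL^\infty_x$, and that the errors of high order lie in $L^1_tH^k_x$.
\end{itemize}

The first task is an energy argument, given in section 3. The second is the main one. Klainerman's vector fields cannot be applied directly, because each rotation or boost costs a factor $|x|$ on our data. However, the \emph{law} of the data changes slowly under these transformations. We subtract from each vector field the generator of a rotation of the white noise. The modified fields cost nothing on the data, and they still control the derivatives of the variance. This gives a Klainerman-Sobolev inequality and a local energy decay estimate for variances (section 2). In section 4 we apply them to the Picard iterates. Theorem \ref{blow} is proved in the Appendix.

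Exact invariance of a law is a familiar source of pointwise bounds, as for the random spherical harmonics in \cite{BL}. The combination of Euclidean vector fields with local energy decay is due to Keel-Smith-Sogge \cite{KSS}.

\vspace{5pt}
\textbf{Notations:} $s:=p-1\geq2$. The letters $R,R_i$ denote dyadic numbers $\geq1$, and $L^q_\omega$ is the norm on the probability space. The rotations and boosts are $\Omega_{ij}=x_i\partial_j-x_j\partial_i$ and $L_j=x_j\partial_t+t\partial_j$. We put $\mathcal Z_R=\{R\partial_j,\Omega_{ij}:1\leq i,j\leq d\}$ and
$$I(G)(t)=\int_0^t\frac{\sin (t-\tau)\Lambda}{\Lambda}G(\tau)\,d\tau.$$
On a time interval $[0,T)$, which is $[0,\infty)$ unless stated otherwise,
$$\|u\|_{X^k}=\|Du(0)\|_{H^k}+\|Pu\|_{L^1_tH^k},\qquad \|u\|_{Y^k}=\|Du\|_{L^s_tW^{k,\infty}}+\|Du\|_{L^\infty_tW^{k,\infty}}.$$
For $O\in SO(d)$, let $u^O(t,x)=u(t,Ox)$. For a space-time norm $W$ and $0<\sigma<1$,
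$$\|u\|_{W,\sigma}=\|u\|_W+\sup_{O\neq1}|O-1|^{-\sigma}\|u^O-u\|_W.$$

\section{Linear estimates and inequalities in law}
\subsection{Linear estimates}
We use the energy estimate $\|Du\|_{L^\infty_tH^k}\lesssim\|u\|_{X^k}$. For $m=0$ we also use local energy decay (see \cite{KSS,MS}),
\begin{equation}\label{led}
\|Du\|_{L^2_tL^2(|x|\leq\rho)}\lesssim\rho^{1/2}\|u\|_{X^0},\qquad\rho>0.
\end{equation}
This estimate fails for $m=1$, since Klein-Gordon waves can be arbitrarily slow.

\begin{lem}\label{str}
For $0<\sigma<1$, we have $\|u\|_{Y^k}\lesssim\|u\|_{X^{k+d},\sigma}$, uniformly in $T$.
\end{lem}
\begin{proof}[\textbf{Proof}]
A rotation mixes the derivatives of a given order by a matrix at distance $\lesssim|O-1|$ from the identity, so we may take $k=0$. The $L^\infty_t$ part follows from the energy estimate and Sobolev embedding. By interpolation, it remains to bound $\|Du\|_{L^2_tL^\infty_x}$. If $m=1$ or $d\geq4$, the dispersive decay is integrable in time, and the Strichartz estimates \cite{KT} give the bound $\|u\|_{X^d}$.

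Let $m=0$, $d=3$. Machihara-Nakamura-Nakanishi-Ozawa \cite{MNNO} proved that, in polar coordinates,
$$\|e^{it\Lambda}g\|_{L^2_tL^\infty_rL^q(S^2)}\lesssim_q\|g\|_{\dot H^1},\qquad q<\infty.$$
For a continuous function $h$ on $S^2$, compare the averages of $h\circ O$ over the balls $\{|O-1|\leq2^{-j}\}$ in $SO(3)$ for consecutive $j$. H\"older's inequality gives
$$\|h\|_{L^\infty}\lesssim\|h\|_{L^q}+\sum_{j\geq-1}2^{3j/q}\,2^{3j}\int_{|O-1|\leq2^{-j}}\|h\circ O-h\|_{L^q}\,dO.$$
Apply this to $Du(t,r\,\cdot)$ and take the $L^2_tL^\infty_r$ norm. The $j$-th term is $\lesssim2^{j(3/q-\sigma)}\|u\|_{X^1,\sigma}$, which is summable for $q>3/\sigma$.
\end{proof}

\subsection{Vector fields acting on the noise}
By a \emph{polynomial} we mean a finite sum of continuous real-multilinear maps on $\mathcal S'$, evaluated at $(\zeta,\dots,\zeta)$. A \emph{polynomial field} is a polynomial with values in the real smooth functions of $x$ or of $(t,x)$. If a polynomial $X$ of degree $\leq n$ takes values in a Hilbert space, then hypercontractivity \cite{Ja} gives
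\begin{equation}\label{hyp}
\|X\|_{L^q_\omega}\leq(q-1)^{n/2}\|X\|_{L^2_\omega},\qquad 2\leq q<\infty.
\end{equation}

To a vector field $Z$ we associate a complex-linear skew-symmetric operator $S_Z$ on $\mathcal S$, and we extend it to $\mathcal S'$:
$$S_Z=Z\quad\text{for }Z\in\mathcal Z_R,\qquad S_{L_j}=iA_j,\quad A_j=\tfrac12(x_j\Lambda+\Lambda x_j).$$
The boosts are used only when $m=1$. For a polynomial field $X$, define
$$Q_ZX=\frac d{dh}\Big|_{h=0}X(\zeta+hS_Z\zeta),\qquad\tilde Z=Z-Q_Z.$$
The operator $\tilde Z$ obeys the Leibniz rule, and $Q_Z$ commutes with deterministic linear operators.

\begin{lem}\label{mean}
For every polynomial field $X$, we have $Z\,\E X=\E\,\tilde ZX$.
\end{lem}
\begin{proof}[\textbf{Proof}]
We must show $\E\,Q_ZX=0$. The Gaussian field $\zeta_h=(1+hS_Z)\zeta$ satisfies $\E\,\zeta_h\otimes\zeta_h=0$, and its covariance is $(1+hS_Z)(1+hS_Z)^*=1-h^2S_Z^2$. By Wick's formula, $\E X(\zeta_h)$ is a polynomial in $h^2$.
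\end{proof}

\subsection{Two inequalities in law}
Given $R$, put $\mathcal A_R=\{|x|\leq R\}$, and $\mathcal A_\rho=\{\rho/2<|x|\leq\rho\}$ for dyadic $\rho>R$.

\begin{lem}[Klainerman-Sobolev inequality in law]\label{ks}
Let $X(x)$ be a polynomial field of degree $\leq n$, and let $d<q<\infty$, $\rho\geq R$. Then
$$\|X\|_{L^q_\omega L^\infty(\mathcal A_\rho)}\lesssim_{n,q}R^{-\frac12}\rho^{\frac dq-\frac{d-1}2}\sum_{|\gamma|\leq d,\,|\beta|\leq1}\|\tilde Z^\gamma\partial_x^\beta X\|_{L^2_\omega L^2(|x|\leq3\rho)},$$
where $Z^\gamma$ runs over the products of $|\gamma|$ elements of $\mathcal Z_R$.
\end{lem}
\begin{proof}[\textbf{Proof}]
Every smooth function $h$ satisfies
$$|h(x)|\lesssim R^{-1}(R+|x|)^{1-d}\sum_{|\gamma|\leq d}\int_{|y|\leq|x|+R}|Z^\gamma h|\,dy.$$
Indeed, by scaling we may take $R=1$. Then this is the embedding $W^{d,1}\subset L^\infty$, used on $B(x,1)$ if $|x|\leq2$, and on $[|x|-1,|x|+1]\times S^{d-1}$ otherwise.

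Take $h=\E|\partial_x^\beta X|^2$. By Lemma \ref{mean} and the Leibniz rule,
$$|Z^\gamma h|\lesssim\sum_{|\gamma'|\leq|\gamma|}\E|\tilde Z^{\gamma'}\partial_x^\beta X|^2.$$
On the unit neighborhood $\mathcal A_\rho'$ of $\mathcal A_\rho$, we have $R+|x|\sim\rho$ and $R+|x|\leq3\rho$. Finally, Sobolev embedding on unit balls and (\ref{hyp}) give
$$\|X\|_{L^q_\omega L^\infty(\mathcal A_\rho)}\lesssim\|X\|_{L^q_\omega W^{1,q}(\mathcal A'_\rho)}\lesssim\rho^{\frac dq}\sup_{x\in\mathcal A'_\rho}\sum_{|\beta|\leq1}\|\partial_x^\beta X(x)\|_{L^2_\omega}.$$
The three inequalities prove the lemma.
\end{proof}

The next lemma replaces (\ref{led}) when $m=1$. It uses only one boost. This matters because boosts do not preserve the hyperplane $t=0$, and we can afford the resulting boundary term only once.

\begin{lem}[Local energy decay in law]\label{ledlaw}
For a polynomial field $X(t,x)$ and $\rho\geq1$,
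$$\|X\|_{L^2_tL^2_\omega L^2(|x|\leq\rho)}\lesssim\rho^{\frac12}M,\qquad M:=\sup_{t\geq0}\Big(\|X(t)\|_{L^2_\omega L^2}+\sum_j\|\tilde L_jX(t)\|_{L^2_\omega L^2}\Big).$$
\end{lem}
\begin{proof}[\textbf{Proof}]
The function $h=\|X\|_{L^2_\omega}$ is locally Lipschitz. Lemma \ref{mean}, applied to $X^2$, gives $|L_jh|\leq\|\tilde L_jX\|_{L^2_\omega}$ a.e. The times $t\leq4\rho$ contribute at most $4\rho M^2$ to $\iint h^2$.

Let $T\geq4\rho$. In the coordinates $(\tau,x)$, $\tau=(t^2-|x|^2)^{1/2}$, the derivative in $x_j$ equals $t^{-1}L_j$. On the region $T/2\leq\tau\leq2T$, $|x|\leq T$, we have $t\sim T$ and $d\tau dx\sim dtdx$. This region contains $[T,2T]\times\{|x|\leq\rho\}$. For fixed $\tau$, Hardy's inequality gives
$$\int_{|x|\leq\rho}h^2dx\lesssim\frac{\rho^2}{T^2}\int_{|x|\leq T}\Big(h^2+\sum_j|L_jh|^2\Big)dx.$$
Integrating in $\tau$, we get $\int_T^{2T}\int_{|x|\leq\rho}h^2\lesssim\rho^2T^{-1}M^2$. Now sum over $T=4\rho,8\rho,\dots$.
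\end{proof}

\section{The deterministic perturbation equation}
Fix $k_0=2d+6$ and $k_1=d+4$.

\begin{pro}\label{det}
For $0<\sigma<1$, there is $\eta_0>0$ with the following property. Let $U$ be smooth, let $e=\N(U)-PU$, and suppose
$$\|U\|_{Y^{k_0+1},\sigma}+\|e\|_{L^1_tH^{k_0},\sigma}\leq\eta\leq\eta_0.$$
Then $Pu=\N(u)$ has a unique global smooth solution $u=U+v$ with the same initial data as $U$, and $\|v\|_{X^{k_0-1}}+\|v\|_{Y^{k_1}}\lesssim\eta$.
\end{pro}
\begin{proof}[\textbf{Proof}]
The function $v$ has zero data and solves
\begin{equation}\label{veq}
Pv-B^{ja}(Du)\partial_j\partial_av=\Phi(DU,\nabla DU,Dv)Dv+e,
\end{equation}
where $\Phi$ is smooth and vanishes to order $p-1$ at the origin. By the local theory of symmetric hyperbolic systems \cite{Hor}, there is a smooth solution as long as $\|Dv\|_{H^{k_0}}$ stays small. It is unique by the energy inequality in backward cones. So it suffices to prove the bounds on an interval $[0,T)$ where $\|v\|_{Y^{k_1}}\leq\eta^{1/2}$. Put
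$$a(t)=\|DU(t)\|_{W^{k_0+1,\infty}}+\|Dv(t)\|_{W^{k_1,\infty}},\qquad\|a\|_{L^s\cap L^\infty}\lesssim\eta^{1/2}.$$
By the equation, $|\partial_tDu|\lesssim a$. Hence $B(Du)$ and its first derivatives are $O(a^s)$. Multiplying by $w_t$ and using the symmetry in (\ref{order}), we obtain, for $w$ with zero data,
\begin{equation}\label{en}
\|Dw\|_{L^\infty_tL^2}\lesssim\|Pw-B^{ja}(Du)\partial_j\partial_aw\|_{L^1_tL^2}.
\end{equation}

Apply $\partial_x^\beta$, $|\beta|\leq k_0$, to (\ref{veq}). Each commutator term, and each term coming from $\Phi Dv$, contains a derivative of $Dv$. These derivatives have order $\leq k_0$, and at most one of them has order $>k_1$. So these terms are $O(a^s\|Dv\|_{H^{k_0}})$ in $L^2$. From (\ref{en}), and then from (\ref{veq}), we get
\begin{equation}\label{top}
\|Dv\|_{L^\infty_tH^{k_0}}+\|v\|_{X^{k_0-1}}\lesssim\eta.
\end{equation}

To apply Lemma \ref{str}, we estimate $z=v^O-v$. Let $\theta=|O-1|$ and $a_O(t)=\|D(U^O-U)(t)\|_{W^{1,\infty}}$. The function $v^O$ solves (\ref{veq}) with $U^O,e^O$ in place of $U,e$. The new coefficients depend smoothly on $O$ and vanish to the same order. Subtracting the two equations,
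$$\|Pz-B^{ja}(Du)\partial_j\partial_az\|_{L^2}\lesssim a^s\|Dz\|_{L^2}+\eta(\theta a^s+a^{s-1}a_O)+\|e^O-e\|_{L^2}.$$
Thus (\ref{en}) gives $\|Dz\|_{L^\infty_tL^2}\lesssim\eta\theta^\sigma$. Interpolation with (\ref{top}) gives $\|Dz\|_{L^\infty_tH^1}\lesssim\eta\theta^{\sigma/2}$, and the last display then gives $\|z\|_{X^0}\lesssim\eta\theta^{\sigma/2}$. Interpolating with (\ref{top}) once more,
$$\|v\|_{X^{k_0-2},\sigma'}\lesssim\eta,\qquad\sigma'=\frac{\sigma}{2(k_0-1)}.$$
Since $k_0-2=k_1+d$, Lemma \ref{str} yields $\|v\|_{Y^{k_1}}\lesssim\eta$. This closes the bootstrap when $\eta_0$ is small.
\end{proof}

\section{Probabilistic global existence and scattering}
Throughout this section, $\delta=\min\{\frac1{10},\frac13(\alpha-\frac1s)\}$ and $\sigma=\frac\delta2$.

\subsection{Picard iterates and the main theorem}
Let $u_1=F$. For $n\geq2$, let $u_n=I(G_n)$, where $G_n$ is the coefficient of $\varepsilon^n$ in the Taylor expansion of $\N(\sum_{i<n}\varepsilon^iu_i)$. By finite speed of propagation, these are well defined smooth functions. Denote
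$$V(\tau)g=D\Big[\frac{\sin(t-\tau)\Lambda}{\Lambda}g\Big]\Big|_{t=0}.$$
Theorem \ref{main} rests on the following proposition.

\begin{pro}\label{picard}
For all $k,n$, the following random variables have finite moments of every order:
\begin{itemize}
\item[(i)] $\|u_n\|_{Y^k,\sigma}$;
\item[(ii)] $\|G\|_{L^1_tH^k,\sigma}$, where $G$ is a product of at least $p$ components of functions $\partial_x^{\beta_i}Du_{n_i}$, and $\sum n_i>d/\delta$;
\item[(iii)] $\int_0^\infty\|V(\tau)Pu_n(\tau)\|_{L^\infty}d\tau$.
\end{itemize}
\end{pro}

We first derive the theorem from it.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Fix an integer $N\geq\max\{p,d/\delta\}$, and let $U=\sum_{n\leq N}\varepsilon^nu_n$. Then $U$ has the data $\varepsilon(f_0,f_1)$. By Taylor's formula, $e=\N(U)-PU$ is a finite sum of expressions $\varepsilon^nc(DU)G$. Here $c$ is smooth, and $G$ is a product as in (ii) with $\sum n_i=n>N$. Let
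$$A=1+\sum_{n\leq N}\|u_n\|_{Y^{k_0+1},\sigma}+\sum_G\|G\|_{L^1_tH^{k_0},\sigma}.$$
All moments of $A$ are finite. If $\varepsilon A\leq1$, then $\|U\|_{Y^{k_0+1},\sigma}+\|e\|_{L^1_tH^{k_0},\sigma}\lesssim\varepsilon A$. So Proposition \ref{det} applies for $\varepsilon\leq\varepsilon_0:=c_0/A$, where $c_0$ is a small constant. This gives the solution and its bound.

By Duhamel's formula,
$$Du^T(0)=Du(0)+\int_0^TV(\tau)\big(PU(\tau)+Pv(\tau)\big)d\tau.$$
The integral converges absolutely in $L^\infty$ as $T\to\infty$. For $PU$ this is (iii). For $Pv$ it follows from $Pv\in L^1_tH^{k_0-1}$ and Sobolev embedding.
\end{proof}

The rest of this section proves Proposition \ref{picard}.

\subsection{Trees and vector fields}
We say that an operator $K$ has \emph{scale} $R$ if its kernel is $R^{-\alpha}\kappa_R(x-y,y/R)$, where $\kappa_R$ is a row vector in a bounded subset of $\mathcal S(\R^{2d})$.

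\begin{defi}
A \emph{leaf} of scale $R$ is a field $\mathrm{Re}\,e^{it\Lambda}K\zeta$, where $K$ has scale $R$. A \emph{factor} of a field $\T$ is a component of some $\partial_x^\beta D\T$. A \emph{tree} is a leaf, or a field $I(G)$ where $G$ is a \emph{product}, that is, a product of at least $p$ factors of trees.

A tree or a product has a list of leaves, with scales $R_1,\dots,R_n$. We write
$$R=\min_iR_i,\qquad R_*=\max_iR_i,\qquad\Pi=\prod_{i=1}^nR_i^{-\delta},\qquad E=R^{\frac d2-\alpha+\delta}\,\Pi.$$

For $m=1$ we also define \emph{marked trees}, which are of two kinds. The first kind is $\Lambda^{-1}\sin(t\Lambda)(\ell G(0))$, where $G$ is a product with smallest scale $R$, and $\ell(x)=b\cdot x+c$ with $|b|\lesssim1$, $|c|\lesssim R$. The second kind is $I(G)$, where $G$ is formed like a product, but exactly one of its factors comes from a marked tree.
\end{defi}

All these fields are polynomial fields of degree $n$. Implicit constants may depend on the shape of the tree, the numbers of derivatives and the bounded subsets of $\mathcal S$. They never depend on the scales. A \emph{sum of trees} means a linear combination of boundedly many trees, with bounded coefficients and with the same list of scales.

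\begin{lem}\label{closed}
Let $\T$ be a tree.
\begin{itemize}
\item[(1)] If $Z\in\mathcal Z_{R'}$ and $R'\leq R$, then $\tilde Z\T$ is a sum of trees. Likewise, $\tilde Z$ maps products to sums of products, and marked trees to sums of marked trees.
\item[(2)] $R_*^{-1}\Omega_{ij}\T$ is a sum of trees, and likewise for products.
\item[(3)] If $m=1$, then $\tilde L_j\T$ is a sum of trees and marked trees.
\end{itemize}
\end{lem}
\begin{proof}[\textbf{Proof}]
A field $Z\in\mathcal Z_{R'}$ commutes with functions of $\Lambda$, and its commutator with $\partial_x^\beta D$ produces factors again. Also, $Z\ell$ has the same form as $\ell$. By the Leibniz rule, it is enough to check (1) and (2) for a leaf of scale $R_i$. For a leaf, $\tilde Z$ replaces $K$ by $ZK-KZ$, whose kernel is $(Z_x+Z_y)K(x,y)$. Write $z=x-y$, $y'=y/R_i$. For $Z=R'\partial_j$, this applies $(R'/R_i)\partial_{y'_j}$ to $\kappa_{R_i}$. For a rotation it applies $\Omega_z+\Omega_{y'}$. This proves (1). The field $\Omega$ alone applies $(z+R_iy')\wedge\partial_z$, which proves (2).

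For (3), consider first a leaf of scale $R$. A computation on the Fourier side gives $L_je^{it\Lambda}=e^{it\Lambda}\,ix_j\Lambda$. So $\tilde L_j$ replaces $K$ by $i$ times
$$x_j\Lambda K-KA_j=[x_j,\Lambda K]+[\Lambda,K]x_j+\tfrac12K[\Lambda,x_j].$$
Let $(\xi,\eta)$ be the variables dual to $(z,y')$. Composing $K$ with a Fourier multiplier $\mu$ on the left multiplies $\hat\kappa_R$ by $\mu(\xi)$. Composing on the right multiplies it by $\mu(\xi-\eta/R)$. The operators $\Lambda$ and $[\Lambda,x_j]$ are smooth multipliers, and commuting with $x_j$ multiplies $\kappa_R$ by $z_j$. Hence the first and third terms have scale $R$. The function $R(\langle\xi\rangle-\langle\xi-\eta/R\rangle)$ and its derivatives grow at most polynomially, uniformly in $R$. So $R[\Lambda,K]$ has scale $R$. Composing it on the right with $x_j/R$ multiplies its kernel by $y'_j$. Thus the second term has scale $R$ too.

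Now let $\T=I(G)$. The field $L_j$ commutes with $P$, and $L_j\T$ has the data $(0,x_jG(0))$. Therefore
$$\tilde L_j\T=I(\tilde L_jG)+\frac{\sin t\Lambda}{\Lambda}(x_jG(0)).$$
The last term is a marked tree. For a factor of $G$,
\begin{equation}\label{comm}
\tilde L_j\partial_x^\beta D\T_i=\partial_x^\beta D\tilde L_j\T_i+[L_j,\partial_x^\beta D]\T_i.
\end{equation}
The first term is handled by induction. The commutator has constant coefficients and contains at most two time derivatives. Since $\partial_t^2\T_i=(\Delta-1)\T_i+P\T_i$, the second term is a combination of factors of $\T_i$ and of spatial derivatives of $P\T_i$. As $P\T_i$ is zero or a product, this term contributes a sum of trees.
\end{proof}

\subsection{Estimates for trees}
\begin{lem}\label{tree}
Let $k\geq0$, $|\beta|\leq k$, $q<\infty$. Every tree and every marked tree satisfies
\begin{gather}
\|D\T\|_{L^\infty_tL^q_\omega H^k}+\|P\T\|_{L^1_tL^q_\omega H^k}\lesssim E,\label{a}\\
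\big\|(R+|x|)^{\frac1s+\delta}\partial_x^\beta D\T\big\|_{L^\infty_tL^q_\omega L^\infty_x}\lesssim\Pi.\label{b}
\end{gather}
Every tree also satisfies
\begin{gather}
\|\partial_x^\beta D\T\|_{L^s_tL^q_\omega L^2(|x|\leq\rho)}\lesssim\rho^{\frac1s}E\qquad(\rho\geq1),\label{c}\\
\|D\T\|_{L^s_tL^q_\omega W^{k,\infty}}\lesssim\Pi.\label{d}
\end{gather}
\end{lem}
\begin{proof}[\textbf{Proof}]
We use induction on the number $n$ of leaves, for all $k,q$ at once. We may assume $d/q\leq\delta$. By (\ref{hyp}), it suffices to prove (\ref{a}) and (\ref{c}) with $L^2_\omega$.

\emph{Step 1: proof of (\ref{a}).} For a leaf, $P\T=0$, and
$$\|D\T(t)\|_{L^2_\omega H^k}\lesssim\|K(x,y)\|_{L^2_yH^{k+1}_x}\lesssim R^{\frac d2-\alpha}=E.$$
Otherwise $\T$ is built from a product $G$ of factors of $\T_1,\dots,\T_r$, $r\geq s+1$, each with fewer than $n$ leaves. Let $E_i,\Pi_i$ be their parameters. Choose the numbering so that $\T_1$ contains a leaf of the smallest scale $R$. Then
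$$E=E_1\Pi_2\cdots\Pi_r.$$
In each case below we use the Leibniz rule and H\"older's inequality in $(t,\omega,x)$. The factors which are not mentioned are bounded in $L^\infty_tL^q_\omega L^\infty_x$ by (\ref{b}).

Suppose that $\T=I(G)$ and none of $\T_2,\dots,\T_r$ is marked. Use (\ref{a}) for $\T_1$, and (\ref{d}) for $s$ other factors. This gives $\|G\|_{L^1_tL^2_\omega H^k}\lesssim E$.

Suppose that $\T=I(G)$ and $\T_2$ is marked. Then $\T_1$ is not marked. Summing (\ref{c}) over dyadic $\rho$,
$$\|\langle x\rangle^{-\frac1s-\delta}\partial_x^\beta D\T_1\|_{L^s_tL^q_\omega L^2}\lesssim E_1.$$
The weight is compensated by (\ref{b}) for $\T_2$. Using (\ref{d}) for $s-1$ further factors, we again get $\|G\|_{L^1_tL^2_\omega H^k}\lesssim E$.

Suppose that $\T$ is a marked tree of the first kind. Then $|\ell|+|\nabla\ell|\lesssim R+|x|$, and every $\T_i$ has smallest scale $\geq R$. Use (\ref{a}) for $\T_1$ and (\ref{b}) for $s$ other factors, at $t=0$. This gives $\|\ell G(0)\|_{L^2_\omega H^k}\lesssim E$.

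In all three cases the energy estimate yields (\ref{a}). Using only (\ref{a}) for $\T_1$ and (\ref{b}) for the other factors, we also see that every tree satisfies
\begin{equation}\label{source}
\|P\T\|_{L^\infty_tL^2_\omega H^k}\lesssim E.
\end{equation}

\emph{Step 2: proof of (\ref{b}).} Let $X$ be a factor of $\T$. By Lemma \ref{closed}(1), the fields on the right side of Lemma \ref{ks} are sums of factors of (marked) trees with the same scales. Step 1 applies to all of them. Since $\frac1s+2\delta<1\leq\frac{d-1}2$, the left side of (\ref{b}) is
$$\lesssim\sum_{\rho\geq R}R^{-\frac12}\rho^{\frac1s+2\delta-\frac{d-1}2}E\lesssim R^{\frac1s+3\delta-\alpha}\,\Pi\leq\Pi.$$

\emph{Step 3: proof of (\ref{c}).} By (\ref{a}) and interpolation in $t$, it is enough to prove (\ref{c}) with $2$ in place of $s$. For $m=0$ this follows from (\ref{led}), (\ref{a}) and Minkowski's inequality. For $m=1$ apply Lemma \ref{ledlaw} to a factor $X$ of $\T$. By (\ref{comm}) and Lemma \ref{closed}(3), $\tilde L_jX$ consists of factors of trees and marked trees with the same scales, and of spatial derivatives of $P\T$. So $M\lesssim E$ by Step 1 and (\ref{source}).

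\emph{Step 4: proof of (\ref{d}).} Take the $L^s_t$ norm in Lemma \ref{ks}. By Lemma \ref{closed}(1) and Step 3, the left side of (\ref{d}) is
$$\lesssim\sum_{\rho\geq R}R^{-\frac12}\rho^{\delta-\frac{d-1}2+\frac1s}E\lesssim R^{\frac1s+2\delta-\alpha}\,\Pi\leq\Pi.$$
This completes the induction.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{picard}}]
Split $\kappa(z,y)$ by a smooth dyadic partition of unity in $y$. By (\ref{symbol}), each component of $F$ becomes a series of leaves, one for each scale. By multilinearity, each component of $u_n$ is a series, over $(R_1,\dots,R_n)$, of sums of trees with these scales. The bounds below show that the series converge absolutely, and finite speed of propagation identifies their sums with $u_n$.

Let $\T$ be a tree and $q\geq s$. By (\ref{d}) and Minkowski's inequality, $\|D\T\|_{L^q_\omega L^s_tW^{k,\infty}}\lesssim\Pi$. The field $\partial_tD\T$ is a combination of $D\T$, $\nabla D\T$ and $P\T$, so it satisfies the same bound by (\ref{b}) and (\ref{d}). Sobolev embedding in $t$ then controls the $L^\infty_t$ norm. Together with (\ref{a}), this gives, for all trees $\T$ and products $G$,
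$$\|\T\|_{L^q_\omega Y^k}\lesssim\Pi,\qquad\|G\|_{L^q_\omega L^1_tH^k}\lesssim E.$$
For $W=Y^k$ or $L^1_tH^k$, we have $\|w^O-w\|_W\lesssim\min\{\|w\|_W,|O-1|\sum\|\Omega_{ij}w\|_W\}$. Hence
$$\|w\|_{W,\sigma}\lesssim R_*^\sigma\Big(\|w\|_W+R_*^{-1}\sum_{i,j}\|\Omega_{ij}w\|_W\Big).$$
Now use Lemma \ref{closed}(2), $\sigma=\frac\delta2$ and $R\leq\prod R_i^{1/n}$. We get
$$\big\|\|\T\|_{Y^k,\sigma}\big\|_{L^q_\omega}\lesssim\prod_{i=1}^nR_i^{-\frac\delta2},\qquad\big\|\|G\|_{L^1_tH^k,\sigma}\big\|_{L^q_\omega}\lesssim\prod_{i=1}^nR_i^{\frac d{2n}-\frac\delta2}.$$
The first bound is summable over the scales. The second is summable if $n>d/\delta$. This proves (i) and (ii).

For (iii), apply Lemma \ref{ks} to the components of $V(\tau)G(\tau)$ and sum over $\rho$. The operator $V(\tau)$ is bounded on $H^1$, uniformly in $\tau$. It commutes with $\mathcal Z_R$, up to the mixing of components by rotations. By Lemma \ref{closed}(1),
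$$\|V(\tau)G(\tau)\|_{L^q_\omega L^\infty}\lesssim R^{\delta-\frac d2}\sum_{G'}\|G'(\tau)\|_{L^2_\omega H^1},$$
with boundedly many products $G'$ which have the same scales as $G$. By (\ref{a}), the integral in $\tau$ is $\lesssim R^{2\delta-\alpha}\Pi\leq\Pi$, which is summable.
\end{proof}

\section*{Appendix}
\begin{proof}[\textbf{Proof of Theorem \ref{blow}}]
Write $\Box=\partial_t^2-\Delta$. Consider the system for two scalar functions $(u,w)$,
$$Pu=u_t^p,\qquad Pw=\begin{cases}u^{p+1}+u_t^{p+1}+w^{p+1},&m=1,\\ u_t^{p+1}+w_t^{p+1},&m=0.\end{cases}$$
Let $w$ have zero data. For $u$, take $\kappa=\langle y\rangle^{-\alpha}\phi(z)$ with $0\neq\hat\phi\in C_0^\infty(\R^d\setminus\{0\})$. Suppose that there is a global smooth solution. The second equation will give upper bounds for $u$, and the first will force $u$ to violate them.

\emph{Step 1: upper bounds.} We use the classical test function method. Let $\psi$ be smooth and nonincreasing, with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. Put $\chi=\psi(t/R)^4\psi(|x|/R)^4$, so that $|\Box\chi|\lesssim R^{-2}\chi^{1/2}$. For $m=1$,
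$$\iint\chi Pw=\iint wP\chi\lesssim\iint\chi^{1/2}|w|.$$
For $m=0$, since $\chi$ is nonincreasing in $t$,
$$\iint\chi Pw=\iint w_t\Big(\int_t^\infty\Box\chi\,dt'\Big)\lesssim R^{-1}\iint\chi^{1/2}|w_t|.$$
As $p+1$ is even, Young's inequality gives, for all $R\geq1$,
\begin{equation}\label{upper}
R^{-d-1}\int_0^R\!\!\int_{|x|\leq R}\big(m|u|^{p+1}+|u_t|^{p+1}\big)\lesssim\begin{cases}1,&m=1,\\R^{-\frac{p+1}p},&m=0.\end{cases}
\end{equation}

\emph{Step 2: growth of the local energy.} Let $h=u$ if $m=1$, and $h(t)=u(t+1)-u(t)$ if $m=0$. In both cases $h_tPh\geq2^{1-p}|h_t|^{p+1}$. For $k\geq0$, define
$$e_k=R^{-d}\int_{|x|\leq(3k+1)R}|Dh(kR,x)|^2dx,\qquad g_k=R^{-d-1}\iint_{\mathcal Q_k}|h_t|^{p+1},$$
where $\mathcal Q_k=[kR,(k+1)R]\times\{|x|\leq(3k+3)R\}$. Constants may now depend on $k$. The energy in a ball which expands with unit speed grows at least at the rate $\int h_tPh$. Therefore
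\begin{equation}\label{gain}
e_{k+1}\gtrsim Rg_k.
\end{equation}
For the same reason, $\int_{|x|\leq(3k+2)R}|Dh(t)|^2\geq R^de_k$ for $kR\leq t\leq(k+1)R$.

Take a new cutoff $\chi\in C_0^\infty(\mathcal Q_k)$ with $0\leq\chi\leq1$ and $|\Box\chi|\lesssim R^{-2}$. We choose it equal to $1$ for $|x|\leq(3k+2)R$ and $t$ in the middle half of the interval. Integration by parts gives
$$\iint\chi|Dh|^2=\iint\Big(2\chi h_t^2+\chi hPh-\frac12h^2\Box\chi\Big).$$
We divide by $R^{d+1}$ and estimate the last two terms by (\ref{upper}). For $m=1$ they are $O(g_k^{p/(p+1)}+R^{-2})$. For $m=0$ they are $O(R^{-1})$, because $h(t)=\int_t^{t+1}u_t$. In both cases $g_k\lesssim1$. Thus
\begin{equation}\label{equi}
e_k\lesssim g_k^{\frac2{p+1}}+R^{-1}\lesssim1.
\end{equation}

\emph{Step 3: the initial energy.} Fix $\beta_0$ with $2\alpha<\beta_0<\min\{4\alpha,\frac2{p-1}\}$. Let $F$ be the free wave associated with the data of $u$. Put $X=F_t(0)$ if $m=1$, and $X=F_t(1)-F_t(0)$ if $m=0$. Then $X(x)$ is a centered Gaussian variable with variance $\sim\langle x\rangle^{-2\alpha}$. So the average of $|X|^{-1/2}$ over $R/2\leq|x|\leq R$ has expectation $\lesssim R^{\alpha/2}$. By the Borel-Cantelli lemma, almost surely this average is $\leq R^{\beta_0/4}$ for all large dyadic $R$. By Jensen's inequality, the average of $X^2$ is then $\geq R^{-\beta_0}$.

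If $m=1$, then $h_t(0)=\varepsilon X$. Let $m=0$. Almost surely, the data and their derivatives are $O(\langle x\rangle^{-\alpha'})$ for every $\alpha'<\alpha$. The small data theory on $0\leq t\leq1$ and finite speed of propagation give $h_t(0)=\varepsilon X+O(|x|^{-2\alpha})$ for large $|x|$. In both cases, almost surely and for every $\varepsilon>0$, we have $e_0\gtrsim R^{-\beta_0}$ for all large dyadic $R$.

\emph{Step 4: conclusion.} Suppose $e_k\gtrsim R^{-\beta_k}$ with $\beta_k<\frac2{p-1}\leq1$. For large $R$, (\ref{equi}) and (\ref{gain}) give $e_{k+1}\gtrsim R^{-\beta_{k+1}}$, where $\beta_{k+1}=\frac{p+1}2\beta_k-1$. That is,
$$\frac2{p-1}-\beta_{k+1}=\frac{p+1}2\Big(\frac2{p-1}-\beta_k\Big).$$
So $\beta_k<0$ for some $k$ independent of $R$. Letting $R\to\infty$, we contradict $e_k\lesssim1$.
\end{proof}

\end{document}
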